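\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theor]{Remark}

\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Zar}{Zar}

\title{A short reduction of the Mordell-Lang conjecture to the
Manin-Mumford conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of R\"ossler's theorem that, for finitely generated
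subgroups of abelian varieties over function fields of curves over $\bar\mF_p$,
the Mordell-Lang conjecture follows from the Manin-Mumford conjecture. The proof
rests on two classical facts: multiplication by $p$ factors through the Frobenius
morphism, and every variety has an Albanese variety. It needs no jet schemes, no
Weil conjectures and no results on subvarieties invariant under an isogeny.
\end{abstract}

\parskip=3pt
\parindent=0pt

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $F$ of characteristic $p$.
Consider an integral closed subscheme $Y$ of a semiabelian variety $B$ over $F$,
and write $C$ for the reduced group of translations preserving $Y$. Call $Y$
\emph{special} if
$$Y/C=b+h(Y'_F),$$
where $Y'$ is an integral closed subscheme of a semiabelian variety $B'$ over a
finite subfield of $F$, the map $h:B'_F\to B/C$ is a homomorphism with finite
kernel, and $b\in(B/C)(F)$. The two conjectures of the title are the following
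theorems.

\begin{theor}[Mordell-Lang conjecture; Hrushovski \cite{Hr}]\label{ML}
Let $\Lambda$ be a subgroup of $B(F)$ such that $\Lambda\otimes\mZ_{(p)}$ is
finitely generated over $\mZ_{(p)}$. If $Y\cap\Lambda$ is Zariski dense in $Y$,
then $Y$ is special.
\end{theor}

\begin{theor}[Manin-Mumford conjecture; Pink-R\"ossler \cite{PR}, Scanlon \cite{Sc}]\label{MM}
If the torsion points of $B(F)$ lying on $Y$ are Zariski dense in $Y$, then $Y$
is special.
\end{theor}

Hrushovski's proof is model-theoretic. Important cases had been treated
algebraically by Abramovich and Voloch \cite{AV}. Following a suggestion of
Pillay, R\"ossler \cite{Ro} found an algebraic way of passing from Theorem
\ref{MM} to Theorem \ref{ML}, in the following setting.

Put $k:=\bar\mF_p$ and let $K_0$ be a function field in one variable over $k$. We
are given an abelian variety $A$ over $K_0$, an integral closed subscheme $X$ of
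$A$ and a finitely generated subgroup $\Gamma$ of $A(K_0)$.

\begin{theor}[R\"ossler]\label{main}
If $X\cap\Gamma$ is Zariski dense in $X$, then there are a field extension
$L_0|K_0$ and a point $Q\in A(L_0)$ such that $(X_{L_0}+Q)\cap\Tor(A(L_0))$ is
Zariski dense in $X_{L_0}+Q$.
\end{theor}

Here $\Tor$ denotes the torsion subgroup. This is the main theorem of \cite{Ro},
where it is stated in contrapositive form. Together with Theorem \ref{MM}, it
yields:

\begin{cor}\label{cor}
If $X\cap\Gamma$ is Zariski dense in $X$, then $X_{\bar K_0}$ is special.
\end{cor}

Our aim is to give a simpler proof of Theorem \ref{main}.

The proof in \cite{Ro} has two parts. In the first, jet schemes are used, in the
manner of Buium \cite{Bu}, to lift points of a special fibre to highly
$p$-divisible points on translates of $X$. In the second, the Weil conjectures
provide a Galois equation for these lifts. The equation leads to a subscheme of a
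power of $A$ that is invariant under an isogeny, and a result of \cite{PR} on
such subschemes supplies the torsion points. Corpet \cite{Co} extended the method
to the generality of Theorem \ref{ML}, again with jet schemes, the Weil
conjectures and \cite{PR}. Ziegler's proof \cite{Zi} of Theorem \ref{ML} for
finitely generated groups replaces jets by formal schemes and slope filtrations
of $p$-divisible groups, and it also depends on the classification of invariant
subvarieties in \cite{PR}. There is also a model-theoretic reduction to Theorem
\ref{MM} for abelian varieties of trace zero \cite{BBP}, and a proof for smooth
subvarieties based on Langer's theorem on semistable sheaves \cite{Ro2}.

We keep R\"ossler's plan of lifting points from a special fibre, but we replace
both parts of his argument. The lifts are obtained by expanding functions in the
basis $1,t,\dots,t^{p^n-1}$ of $k[[t]]$ over its subring of $p^n$-th powers (Lemma
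\ref{frob}). We then show directly that \emph{the difference of two general lifts
has a multiple which stabilizes $X$}. The multiplier is the order of a point on
the Albanese variety of a component of the special fibre, and this order is
finite because that variety is defined over $\bar\mF_p$. Theorem \ref{main}
follows at once. To our knowledge, this second step is new. The origins of the
other ingredients are given in Remark \ref{credit}.

Section \ref{prelim} contains three elementary lemmas. Theorem \ref{main} and
Corollary \ref{cor} are proved in Section \ref{proofs}, except for the statement
involving the Albanese variety, which is proved in Section \ref{alb}. Theorem
\ref{MM} is used only to deduce the corollary, and no result of \cite{Ro} is used.

\section{Preliminaries}\label{prelim}

Density always refers to the Zariski topology, and subvarieties are closed and
integral. Recall that forming the reduced closure of a set of rational points
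commutes with extension of the ground field. In particular, a variety with a
dense set of rational points is geometrically reduced. It therefore has a smooth
rational point, and so it is geometrically integral.

Let $R:=k[[t]]$ and $L:=k((t))$, and let $\CA$ be an abelian scheme over $R$. We
have $\CA(R)=\CA(L)$. The reduction map $\CA(R)\to\CA(k)$, written
$z\mapsto\bar z$, is surjective by Hensel's lemma. For $\Sigma\subseteq\CA(R)$,
we write $\Zar(\Sigma)$ for the closure in $\CA$ of $\Sigma$, viewed as a set of
points of the generic fibre.

\subsection{Multiplication by $p^n$}

\begin{lemma}\label{frob}
Let $q=p^n$ and $z\in\CA(R)$.
\begin{itemize}
\item[\rm(a)] The image of $qz$ in $\CA(R/t^q)$ depends only on $\bar z$.
\item[\rm(b)] Let $\CX\subseteq\CA$ be a closed subscheme and let
$\Sigma\subseteq\CA(R)$ satisfy $q\Sigma\subseteq\CX(R)$. If
$\bar z\in\Zar(\Sigma)$, then the image of $qz$ lies in $\CX(R/t^q)$.
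\end{itemize}
\end{lemma}

\begin{proof}
Let $U\subseteq\CA$ be an affine open neighbourhood of $q\bar z$. Since $[q]$ is
finite, $U':=[q]^{-1}(U)$ is affine. The morphism $[q]$ is the relative Frobenius
$\CA\to\CA^{(q)}$ followed by the iterated Verschiebung
\cite[Exp.~$\mathrm{VII_A}$, 4.3]{SGA3}. So for $f\in\CO(U)$, the function
$f\circ[q]$ is an $R$-linear combination of $q$-th powers in $\CO(U')$. Every
element of $R$ has the form $\sum_{i<q}t^ir_i^q$ with $r_i\in R$, and hence
\begin{equation}\label{expand}
f\circ[q]=\sum_{i=0}^{q-1}t^i g_i^{\,q}\qquad\text{for some }g_i\in\CO(U').
\end{equation}
The class of $g_i(z)^q$ modulo $t^q$ depends only on $g_i(\bar z)$. This proves (a).

For (b), take $f$ in the ideal of $\CX$. If $y\in\Sigma\cap U'(L)$, then
$\sum_i t^ig_i(y)^q=0$ in $L$. The nonzero terms of this sum would have distinct
valuations modulo $q$, so $g_i(y)=0$ for all $i$. Thus the $g_i$ vanish on
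$\Zar(\Sigma)\cap U'$, and in particular at $\bar z$. So $g_i(z)\in tR$, and
\eqref{expand} gives $f(qz)\in t^qR$.
\end{proof}

\subsection{Two density criteria}

\begin{lemma}\label{dense}
Let $\CX\subseteq\CA$ be the closure of a subvariety of $\CA_L$, and let $W$ be
an irreducible component of its special fibre. If the reduction of a set
$\Sigma\subseteq\CX(R)$ contains a dense subset of $W$, then $\Sigma$ is dense in
$\CX_L$.
\end{lemma}

\begin{proof}
Some irreducible component of $\Zar(\Sigma)$ contains $W$. It meets the generic
fibre, so it contains $W$ strictly. By Krull's principal ideal theorem, $W$ has
codimension $1$ in the integral scheme $\CX$. Hence this component is $\CX$.
\end{proof}

\begin{lemma}\label{torsion}
Let $Z$ be a subvariety of an abelian variety over an algebraically closed field.
Suppose that the points $P$ of $Z$ such that $Z+NP=Z$ for some $N=N(P)\geqslant1$
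are dense in $Z$. Then the torsion points lying on $Z$ are dense in $Z$.
\end{lemma}

\begin{proof}
Let $E$ be the identity component of the reduced stabilizer of $Z$. It is an
abelian variety, so it is divisible and its torsion points are dense in it. A
point $P$ as in the statement has a positive multiple in $E$. By divisibility,
$P+E=\tau+E$ for some torsion point $\tau$. The coset $P+E$ is thus contained in
$Z$ and has a dense set of torsion points. So $P$ lies in the closure of the set
of torsion points of $Z$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{proofs}

Assume that $X\cap\Gamma$ is dense in $X$. Then $X$ is geometrically integral and
$X\cap\Gamma$ remains dense over every extension of $K_0$. Choose a place of
$K_0$ at which $A$ has good reduction, and identify the completion of $K_0$ at
this place with $L$. Let $\CA$ be the abelian scheme over $R$ extending $A_L$,
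and let $\CX$ be the closure of $X_L$ in $\CA$. We have $\Gamma\subseteq\CA(R)$.
The special fibre of $\CX$ is not empty, since $\CX$ has sections. Fix an
irreducible component $W$ of it, with its reduced structure.

\subsection{A tower over the special fibre}

The groups $p^n\Gamma/p^{n+1}\Gamma$ are finite and $X$ is irreducible. Starting
from $\gamma_0=0$, we can therefore choose $\gamma_{n+1}=\gamma_n+p^n\delta_n$,
with $\delta_n\in\Gamma$, in such a way that $X\cap(\gamma_n+p^n\Gamma)$ is dense
in $X$ for every $n$. Define finite morphisms $\phi_n,\psi_n:\CA\to\CA$ by
$$\phi_n(y):=\gamma_n+p^ny,\qquad \psi_n(y):=\delta_n+py,$$
so that $\phi_0$ is the identity and $\phi_{n+1}=\phi_n\circ\psi_n$. Put
$$\Sigma_n:=\{y\in\Gamma\mid\phi_n(y)\in\CX(R)\},\qquad\CY_n:=\Zar(\Sigma_n).$$
Then $\psi_n(\CY_{n+1})\subseteq\CY_n$. Also $\phi_n(\CY_n)=\CX$, because
$\phi_n$ is closed and $\phi_n(\Sigma_n)$ is dense in $\CX$.

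Let $\eta$ be the generic point of $W$. The sets $\CY_n\cap\phi_n^{-1}(\eta)$ are
finite and non-empty, and the $\psi_n$ make them into a projective system. Its
limit is therefore non-empty. Choose an element $(\eta_n)$ of the limit and let
$W_n$ be the closure of $\eta_n$. The $W_n$ are subvarieties of $\CA_k$ with
$$W_0=W,\qquad W_n\subseteq\CY_n,\qquad\psi_n(W_{n+1})=W_n,\qquad\phi_n(W_n)=W.$$
Let
$$\wt W:=\{\,w=(w_n)_{n\geqslant0}\mid w_n\in W_n(k)\text{ and }
\psi_n(w_{n+1})=w_n\text{ for all }n\,\}.$$
The maps $W_{n+1}(k)\to W_n(k)$ are surjective, so $w\mapsto w_0$ maps $\wt W$
onto $W(k)$.

\begin{prop}\label{lift}
For every $w\in\wt W$ there is a unique point $x(w)\in\CX(R)$ such that
\begin{equation}\label{cong}
x(w)\equiv\phi_n(z)\pmod{t^{p^n}}
\end{equation}
for all $n\geqslant0$ and all $z\in\CA(R)$ with $\bar z=w_n$. Its reduction is
$w_0$.
\end{prop}

\begin{proof}
Let $z$ lift $w_n$ and let $x_n$ be the image of $\phi_n(z)$ in $\CA(R/t^{p^n})$.
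By Lemma \ref{frob}(a), $x_n$ does not depend on $z$. By Lemma \ref{frob}(b),
applied to $\CX-\gamma_n$ and $\Sigma_n$, it lies in $\CX(R/t^{p^n})$. If $z'$
lifts $w_{n+1}$, then $\psi_n(z')$ lifts $w_n$ and
$\phi_{n+1}(z')=\phi_n(\psi_n(z'))$. Hence $x_{n+1}$ reduces to $x_n$. As $R$ is
complete, the $x_n$ define a unique point of $\CX(R)$. Finally $x_0=w_0$.
\end{proof}

The next proposition is the key step. What matters is that $N$ does not depend
on $n$.

\begin{prop}\label{stab}
There is a non-empty open subset $W^\circ\subseteq W$ with the following
property. If $w,w'\in\wt W$ and $w_0,w'_0\in W^\circ$, then there is an
$N\geqslant1$ such that
$$W_n+N(w_n-w'_n)=W_n\qquad\text{for all }n\geqslant0.$$
\end{prop}

\begin{proof}
Apply Theorem \ref{uniform} below with $D=\CA_k$, $\phi=\phi_n$ and $V=W_n$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
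Fix $w'\in\wt W$ with $w'_0\in W^\circ$, and put $Q:=-x(w')$. By Proposition
\ref{lift} and Lemma \ref{dense}, the set
$$S:=\{x(w)\mid w\in\wt W,\ w_0\in W^\circ\}$$
is dense in $X_L$, hence in $X_{\bar L}$.

Let $w\in\wt W$ with $w_0\in W^\circ$, and let $N$ be given by Proposition
\ref{stab}. Each of $\psi_n$ and $\phi_n$ is a homomorphism followed by a
translation, so it commutes with the operation $(a,b,c)\mapsto a+N(b-c)$. For
every $u\in\wt W$, the sequence
$$u':=\big(u_n+N(w_n-w'_n)\big)_{n\geqslant0}$$
therefore belongs to $\wt W$, and \eqref{cong} gives
$$x(u')=x(u)+N\big(x(w)-x(w')\big).$$
Thus translation by $N(x(w)+Q)$ maps the dense subset $x(\wt W)$ of $X_{\bar L}$
into itself. It follows that this translation stabilizes $X_{\bar L}$, and hence
also $Z:=X_{\bar L}+Q$.

So every point of the dense subset $S+Q$ of $Z$ has a positive multiple which
stabilizes $Z$. By Lemma \ref{torsion}, the theorem holds with $L_0=\bar L$.
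\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $F=\bar K_0\subseteq\bar L$, and let $T$ be the set of torsion points on
$X_{\bar L}+Q$. Then $T\subseteq A(F)$, and the closure of $T$ has dimension
$\dim X$. The closed subscheme $\bigcap_{\tau\in T}(\tau-X_F)$ of $A_F$ has the
$\bar L$-point $Q$, so it has an $F$-point $Q'$. The set $T$ is contained in
$X_F+Q'$, and it is dense there for dimension reasons. By Theorem \ref{MM},
$X_F+Q'$ is special, and so is its translate $X_F$.
\end{proof}

\section{Stabilizers of preimages under isogenies}\label{alb}

This section deals only with varieties over $k=\bar\mF_p$. Its theorem uses
nothing from the preceding sections.

We recall the existence theorem for the Albanese variety
\cite[Ch.~II, \S3]{La}. For every variety $W$ over $k$, there are an abelian
variety $\Alb(W)$ over $k$ and a rational map $\alpha:W\dashrightarrow\Alb(W)$
such that every rational map from $W$ to an abelian variety has the form
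$h\circ\alpha+c$, with $h$ a homomorphism and $c$ a constant. The group
$\Alb(W)(k)$ is a torsion group, since each of its points is defined over a
finite field.

\begin{theor}\label{uniform}
Let $W$ be a subvariety of an abelian variety $D$ over $k$, and let
$W^\circ\subseteq W$ be the domain of definition of $\alpha$. Let
$a,a'\in W^\circ(k)$ and let $N$ be the order of $\alpha(a)-\alpha(a')$.

Let $\phi:D\to D$ be an isogeny followed by a translation, let $V\subseteq D$ be
a subvariety with $\phi(V)=W$, and let $v,v'\in V(k)$ lie over $a,a'$
respectively. Then
$$V+N(v-v')=V.$$
\end{theor}

\begin{proof}
Let $H\subseteq D(k)$ be the finite group of points killed by the isogeny, and
let
$$G:=\{g\in H\mid V+g=V\}.$$
Two points of $V(k)$ with the same image in $W$ differ by an element of $H$. For
$g\in H\setminus G$, the set $V\cap(V+g)$ has dimension less than
$\dim V=\dim W$. Hence, over a non-empty open subset of $W$, each fibre of
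$V(k)\to W(k)$ is a single $G$-orbit.

Let $V'$ be the image of $V$ in $D/G$. The finite surjective morphism $V'\to W$
induced by $\phi$ has only one point in a general fibre, so $k(V')$ is purely
inseparable over $k(W)$. Choose $e$ with $k(V')^{p^e}\subseteq k(W)$, and
consider the isogeny
$$\pi:D\longrightarrow D/G\longrightarrow(D/G)^{(p^e)},$$
where the second arrow is the relative Frobenius morphism. The kernel of $\pi$ on
$k$-points is $G$. The second arrow pulls functions back to $p^e$-th powers, so
$\pi|_V=\rho\circ\phi|_V$ for some rational map
$\rho:W\dashrightarrow(D/G)^{(p^e)}$.

Write $\rho=h\circ\alpha+c$. The morphisms $\pi$ and $h\circ\alpha\circ\phi+c$
agree generically on $V\cap\phi^{-1}(W^\circ)$, hence everywhere on it. Therefore
$$\pi\big(N(v-v')\big)=h\big(N(\alpha(a)-\alpha(a'))\big)=0,$$
which means that $N(v-v')\in G$.
\end{proof}

This completes the proofs of Theorem \ref{main} and Corollary \ref{cor}. We close
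with two remarks.

\begin{remark}\label{credit}
The nested cosets of $p^n\Gamma$, and descent along the Frobenius morphism as in
Lemma \ref{frob}(b), go back to Abramovich and Voloch \cite{AV}. They also appear
in \cite{Zi}, and in \cite[\S4]{Ro}, where they replace jet schemes for smooth
subschemes of ordinary abelian schemes. Lemma \ref{frob}(a) is a form of the
rigidity lemma in Drinfeld's proof of the Serre-Tate theorem \cite[\S1.1]{Ka}.
The limit in Proposition \ref{lift} is a translated version of the
parametrization of infinitely $p$-divisible points in \cite[\S3]{Co}, which is
attributed there to R\"ossler. Theorem \ref{uniform} is in the spirit of
geometric class field theory, where abelian coverings are controlled by maps to
commutative algebraic groups \cite{Se2}. It takes the place of the Galois
equations and of the results of \cite{PR} used in \cite{Ro} and \cite{Co}.
\end{remark}

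\begin{remark}
The same argument deduces all of Theorem \ref{ML} from Theorem \ref{MM}, which is
the result of \cite{Co}. We indicate the two changes needed.

First, one reduces to the ring $R$, as in \cite[\S1]{Co}. Choose a finitely
generated group $\Gamma\subseteq\Lambda$ containing a prime-to-$p$ multiple of
each element of $\Lambda$. Choose a smooth $k$-subalgebra of $F$ over which $B$,
$Y$ and $\Gamma$ are defined, the model of $B$ being an extension of an abelian
scheme by a torus. This algebra embeds into $R$: send \'etale coordinates at a
closed point to algebraically independent elements of $tR$. All the points of
$\Lambda$ then become sections over $R$, because $R$ is strictly henselian and
multiplication by an integer prime to $p$ is finite \'etale. Since
$\Lambda/p\Lambda$ is finite, Section \ref{proofs} applies with $\Lambda$ in
place of $\Gamma$.

Secondly, when $D$ is semiabelian in Theorem \ref{uniform}, one takes for
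$W^\circ$ the smooth locus of $W$, and for $\alpha$ Serre's universal morphism
from $W^\circ$ to a semiabelian variety \cite{Se}. The map $\rho$ is a morphism
on $W^\circ$, because the image of $V\cap\phi^{-1}(W^\circ)$ under $(\phi,\pi)$
is finite and birational over the normal variety $W^\circ$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AV} D. Abramovich and J. F. Voloch, \emph{Toward a proof of the
Mordell-Lang conjecture in characteristic $p$}, Internat. Math. Res. Notices
(1992), no.~5, 103--115.

\bibitem{BBP} F. Benoist, E. Bouscaren and A. Pillay, \emph{On function field
Mordell-Lang and Manin-Mumford}, J. Math. Log. \textbf{16} (2016), 1650001.

\bibitem{Bu} A. Buium, \emph{Intersections in jet spaces and a conjecture of
S.~Lang}, Ann. of Math. \textbf{136} (1992), 557--567.

\bibitem{Co} C. Corpet, \emph{Around the Mordell-Lang and Manin-Mumford
conjectures in positive characteristic}, arXiv:1212.5193.

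\bibitem{SGA3} M. Demazure and A. Grothendieck (eds.), \emph{Sch\'emas en
groupes I} (SGA~3), Lecture Notes in Math. 151, Springer, 1970.

\bibitem{Hr} E. Hrushovski, \emph{The Mordell-Lang conjecture for function
fields}, J. Amer. Math. Soc. \textbf{9} (1996), 667--690.

\bibitem{Ka} N. Katz, \emph{Serre-Tate local moduli}, in: Surfaces
alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem{La} S. Lang, \emph{Abelian varieties}, Interscience, 1959.

\bibitem{PR} R. Pink and D. R\"ossler, \emph{On $\psi$-invariant subvarieties of
semiabelian varieties and the Manin-Mumford conjecture}, J. Algebraic Geom.
\textbf{13} (2004), 771--798.

\bibitem{Ro} D. R\"ossler, \emph{On the Manin-Mumford and Mordell-Lang
conjectures in positive characteristic}, Algebra Number Theory \textbf{7} (2013),
2039--2057; arXiv:1104.4311.

\bibitem{Ro2} D. R\"ossler, \emph{Strongly semistable sheaves and the
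Mordell-Lang conjecture over function fields}, arXiv:1412.7303.

\bibitem{Sc} T. Scanlon, \emph{A positive characteristic Manin-Mumford theorem},
Compos. Math. \textbf{141} (2005), 1351--1364.

\bibitem{Se} J.-P. Serre, \emph{Morphismes universels et vari\'et\'e
d'Albanese}, S\'eminaire Claude Chevalley \textbf{4} (1958--1959), exp.~10.

\bibitem{Se2} J.-P. Serre, \emph{Groupes alg\'ebriques et corps de classes},
Hermann, 1959.

\bibitem{Zi} P. Ziegler, \emph{Mordell-Lang in positive characteristic},
arXiv:1311.7608.

\end{thebibliography}

\end{document}
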